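\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Condition}[Theorem]{Condition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\tW}{\widetilde{\mathcal{W}}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\CM}{\mathrm{CM}_n(\boldsymbol{d})}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
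\newcommand{\bt}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}

\title{A first moment proof of universality for first passage percolation
on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhamidi, van der Hofstad and
Hooghiemstra on the optimal path between two typical vertices of the
configuration model with i.i.d.\ edge weights. The theorem states that, under a
uniform $X^2\log X$ condition on the degrees, the centered weight of this path
converges in distribution, jointly with an independent Gaussian limit for its
number of edges.

The proof plants one path in the graph and asks whether it is optimal. First
moment bounds show that this has almost the same probability as the event that
the original graph contains no lighter path. The result is a linear integral
equation for the law of the minimal weight, whose solution gives both limits and
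their independence. No second moment is computed, and only neighborhoods of fixed
radius are compared with a branching process. The weight distribution must be
continuous, but need not have a density.
\end{abstract}

\noindent{\bf MSC2020 subject classification:} 60C05, 05C80, 60K35.

\section{Introduction and results}

\subsection{Motivation}

Give the edges of a large network independent random weights, and join two typical
vertices by the path of least total weight. The weight of this path measures the
cost of transport between the vertices, and its number of edges, the
\emph{hopcount}, counts the links that are used. For the configuration model with
exponential weights, both were studied in \cite{BHH10}. Bhamidi, van der Hofstad
and Hooghiemstra \cite{BHH} then showed that, for degrees with slightly more than
two moments, the form of the joint limit law is the same for all weight
distributions with a density.

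Their proof grows a cluster around each of the two vertices until both have size
about $\sqrt n$. It couples these clusters to $n$-dependent branching processes,
controls the errors in the coupling, finds the ages and generations in the clusters
by a truncated second moment method, and derives a Poisson limit for the edges
joining them. For the Erd\H{o}s--R\'enyi graph there are now two proofs that count
paths instead. Daly, Schulte and Shneer \cite{DSS} use the method of moments, and
point out that on the configuration model this would require all moments of the
degrees. Ma and Maillard \cite{MM} use the Chen--Stein method, and name the
configuration model as a possible further application.

In this paper we prove the theorem of \cite{BHH} under its original degree
condition, using first moments only. The idea is as follows. Condition on small
neighborhoods of the two vertices. Let $L$ be the centered minimal weight, and let
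$\lambda(dy)$ be the expected number of connecting paths with centered weight in
$dy$. Forcing one such path to be present hardly affects the other paths, so this
path is optimal with probability close to $\prob(L\ge y)$. Hence
\begin{equation}\label{idea}
\prob(L\in dy)\approx \prob(L\ge y)\,\lambda(dy),
\end{equation}
which determines the law of $L$. The factor $\prob(L\ge y)$ does not depend on the
number of edges of the forced path. The hopcount can therefore be read off from the
first moment as well.

\paragraph{Organization and notation.}
Section \ref{sec-model} contains the model and the limit theorem, Section
\ref{sec-bp} identifies the limit, and Section \ref{sec-disc} relates the proof to
earlier work. The proof occupies Sections \ref{sec-routes}--\ref{sec-plant}. We write
$\convd$ for convergence in distribution, $\Phi$ for the standard normal
distribution function, $u\wedge v=\min\{u,v\}$ and $\log_+u=\max\{\log u,0\}$.
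Events hold \emph{with high probability} (whp) if their probabilities tend to $1$ as
$n\to\infty$.

\subsection{Configuration model and main result}\label{sec-model}

\paragraph{The graph and its degrees.}
For each $n$, let $d_1,\dots,d_n$ be positive integers with even sum $\ell_n$. Attach
$d_v$ half-edges to vertex $v$. A uniformly random pairing of all half-edges gives
the multigraph $\CM$. Let $D_n$ be the degree of a uniformly chosen vertex.

\begin{Condition}[Degree regularity]\label{cond}
There is a random variable $D$ such that\\
{\rm (a)} $D_n\convd D$;\\
{\rm (b)} $\expec[D_n^2]\to\expec[D^2]<\infty$, and
$\nu:=\expec[D(D-1)]/\expec[D]>1$;\\
{\rm (c)} $\expec[D_n^2\log_+(D_n/K_n)]\to0$ whenever $K_n\to\infty$.
\end{Condition}

Put $\mu=\expec[D]$ and $\nu_n=\sum_v d_v(d_v-1)/\ell_n$. Parts (a) and (b) give
$\ell_n/n\to\mu$, $\nu_n\to\nu$ and $\Delta_n:=\max_v d_v=O(\sqrt n)$. By a diagonal
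argument, part (c) is equivalent to
\begin{equation}\label{ui}
\lim_{K\to\infty}\limsup_{n\to\infty}\expec[D_n^2\log_+(D_n/K)]=0 .
\end{equation}
In particular $\expec[D^2\log D]<\infty$, by Fatou's lemma.

\paragraph{Weights and optimal paths.}
The edges receive i.i.d.\ positive weights with a continuous distribution function
$G$. Let $U_1,U_2$ be independent uniform vertices. We write $L_n$ for the least
total weight of a path from $U_1$ to $U_2$, and $H_n$ for the number of edges of the
a.s.\ unique path attaining it. Both are infinite if there is no such path.

\begin{Theorem}[Joint limit of hopcount and weight \cite{BHH}]\label{thm-main}
Assume Condition \ref{cond}. There are $\alpha,\beta,\gamma\in(0,\infty)$ and
sequences $\alpha_n\to\alpha$, $\gamma_n\to\gamma$ such that, conditionally on $U_1$
and $U_2$ being connected,
\begin{equation}
\Big(\frac{H_n-\gamma_n\log n}{\sqrt{\beta\log n}},\
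L_n-\frac{\log n}{\alpha_n}\Big)\convd (Z,Q).
\end{equation}
Here $Z$ is standard normal, and $Q$ is independent of $Z$ and has a continuous
distribution.
\end{Theorem}

\subsection{Continuous-time branching processes}\label{sec-bp}

Define the Malthusian parameter $\alpha>0$ and the probability distribution $\bar G$ by
\begin{equation}\label{malthus}
\nu\int_0^\infty \e^{-\alpha u}G(du)=1,\qquad \bar G(du)=\nu\,\e^{-\alpha u}G(du),
\end{equation}
and let $\bar\nu$ and $\bar\sigma^2$ be the mean and variance of $\bar G$. Put
$\eta=\int\e^{-\alpha u}\bar G(du)<1$. For large $n$, define
$\alpha_n,\bar G_n,\bar\nu_n,\bar\sigma_n^2,\eta_n$ in the same way from $\nu_n$. Then
$\alpha_n\to\alpha$ and $\eta_n\to\eta$, and $\bar G_n\to\bar G$ in total variation
and with all moments.

Let $\prob(D^\star=k)=k\prob(D=k)/\mu$. Consider a population in which each
individual lives for a time with law $G$ and is then replaced by a number of
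children distributed as $D^\star-1$, all independently. The offspring law has mean
$\nu>1$ and satisfies the $X\log X$ condition, and $G$ is non-lattice. For such a
process, started from one newborn individual, the following is classical
\cite{AN,Ner,JN}: the population size at time $t$, multiplied by $\e^{-\alpha t}$,
converges a.s.\ and in $L^1$; the limit is a.s.\ positive on survival; and its mean is
\begin{equation}\label{A-def}
A=\frac{\nu-1}{\alpha\nu\bar\nu}.
\end{equation}

Now let $\BP(t)$ be this population started from $D$ newborn individuals, who form
generation $1$. Put $\tW=\lim_{t\to\infty}\e^{-\alpha t}|\BP(t)|$. Then
$\zeta:=\prob(\tW>0)>0$ is the survival probability of $\BP$. Let $\WW$ have the law
of $\tW$ given $\tW>0$.

\begin{Theorem}[The constants and the limit law \cite{BHH}]\label{thm-ident}
Theorem \ref{thm-main} holds with $\alpha,\alpha_n$ as above, with
\begin{equation}
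\gamma_n=\frac1{\alpha_n\bar\nu_n},\qquad \gamma=\frac1{\alpha\bar\nu},\qquad
\beta=\frac{\bar\sigma^2}{\alpha\bar\nu^3},
\end{equation}
and with
\begin{equation}
Q=\frac1\alpha\big(c-\log\WW^{(1)}-\log\WW^{(2)}-\Lambda\big),\qquad
c=\log\frac{\mu(\nu-1)^2}{\alpha\nu\bar\nu}.
\end{equation}
Here $\WW^{(1)},\WW^{(2)},\Lambda$ are independent, the first two are copies of $\WW$,
and $\prob(\Lambda\le u)=\e^{-\e^{-u}}$.
\end{Theorem}

\begin{Remark}[Random degrees]\rm
Since $\log d=\log(d\wedge K)+\log_+(d/K)$, under (a) and (b) part (c) of Condition
\ref{cond} says that $\expec[D_n^2\log D_n]\to\expec[D^2\log D]<\infty$. If the
degrees are random and the condition holds in probability, then every subsequence
thus has a further subsequence along which it holds a.s. The proof below then applies
given the degrees, and both theorems follow by bounded convergence.
\end{Remark}

\subsection{Discussion}\label{sec-disc}

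(a) {\bf The closest earlier work.} We begin by conditioning on neighborhoods in the
graph distance and computing the expected number of paths between them by renewal
theory. This is the first step of Ma and Maillard \cite{MM}, who credit the
conditioning to Kistler, Schertzer and Schmidt \cite{KSS}. Their next step is a Poisson
approximation, which uses the independence of disjoint edge sets and a sum over
overlapping pairs of paths. In the configuration model this independence fails, and
Condition \ref{cond} allows the number of overlapping pairs to have unbounded
expectation. We replace that step by \eqref{idea}. As only the optimal path is
considered, it suffices to rule out a single shortcut, and the patterns in which two
paths can overlap need not be classified.

\smallskip\noindent
(b) {\bf Other borrowed ideas.} Comparing a configuration with one in which a given
object is forced to be present is the coupling approach to Poisson approximation
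\cite{BHJ}. That a given light path is likely to be optimal is used, for exponential
weights, in \cite{ABL,AP}. The $X\log X$ condition enters through the degrees along a
distinguished path, as in the proof of the Kesten--Stigum theorem by Lyons, Pemantle
and Peres \cite{LPP}. Our upper bound on path counts is of the kind used by Janson
\cite{Jan}. Versions of Lemma \ref{lem-renewal}(b) for constant $\nu_n$ appear in
\cite{DSS,MM}; to allow for varying $\nu_n$ we adapt Feller's proof of the renewal
theorem \cite[Chapter XI]{Fel}.

\smallskip\noindent
(c) {\bf What is assumed.} We use no result of \cite{BHH,DSS,MM}. Apart from textbook
probability, we quote the branching process limit in Section \ref{sec-bp}, which is
needed to define $Q$, and the Choquet--Deny lemma, which is stated where it is used.
The size of the giant component is not an input.

\smallskip\noindent
(d) {\bf Scope.} Theorems \ref{thm-main} and \ref{thm-ident} are Theorems 1.2 and 1.3
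in the 2012 version of \cite{BHH}, except that $G$ is not required to have a density.
We do not treat the further results given there on the $i$th best path and on
other random graph models.

\section{Proof: construction of the routes}\label{sec-routes}

Throughout the proof, we write
\begin{equation}
T_n=\frac{\log n}{\alpha_n},\qquad
m_n(z)=\big\lfloor\gamma_n\log n+z\sqrt{\beta\log n}\big\rfloor,\qquad
k_n=\lceil\kappa\log n\rceil ,
\end{equation}
where $\kappa>\max\{\gamma,\,2/\log(1/\eta)\}$ is fixed. We allow $z=\infty$, with
$m_n(\infty)=\infty$ and $\Phi(\infty)=1$.

\subsection{Neighborhoods of $U_1$ and $U_2$}\label{sec-nbhd}

Fix $r\ge1$. Pair, in breadth-first order, all half-edges of the vertices at graph
distance less than $r$ from $U_1$ or $U_2$, and reveal the weights of the edges so
formed. Suppose that this produces two disjoint trees. We call the unpaired half-edges
at depth $r$ \emph{terminals}. They form a set $\cA$ in the tree of $U_1$ and a set
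$\cB$ in the tree of $U_2$. For a terminal $h$, let $s_h$ be the weight of the tree
path from the root to the vertex of $h$. Let $\bt$ denote the pair of ordered weighted
trees with their terminals, but without vertex labels, and put
\begin{equation}
M_{\cA}=\sum_{a\in\cA}\e^{-\alpha s_a},\qquad
M_{\cB}=\sum_{b\in\cB}\e^{-\alpha s_b},\qquad
\delta=\max_{h\in\cA\cup\cB}\e^{-\alpha s_h},
\end{equation}
with $\delta=0$ if there are no terminals.

Two independent copies of $\BP$ give an object $\bT_r$ of the same type. Its edges
are the individuals of generations $1,\dots,r$, weighted by their lifetimes. Its
terminals are the individuals of generation $r+1$, and $s_h$ is the birth time of $h$.
We have the usual local limit:
\begin{equation}\label{local}
\text{whp the exploration gives two disjoint trees, and their law tends to that of
$\bT_r$ in total variation.}
\end{equation}
Indeed, the root degrees converge to independent copies of $D$, and each of a bounded
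number of pairings whp attaches a new vertex, whose degree law converges to that of
$D^\star$. So the probability of each finite shape converges. Given the shape, the
weights are i.i.d.\ with law $G$ in both models.

\paragraph{Conventions.}
Fix $x\in\R$ and $R<\infty$. Except when we deduce Theorems \ref{thm-main} and
\ref{thm-ident} in Section \ref{sec-technical}, we condition on an outcome of the
exploration with a \emph{fixed} $\bt$ satisfying $M_{\cA},M_{\cB}\le R$. The set $\cH$ of
unpaired half-edges then has size $\ell_n-O(1)$, and is paired uniformly, with i.i.d.\
weights. Vertices outside the two trees are called \emph{free}. The letter $C$ denotes
constants that may depend on $x$, $R$, $G$ and the law of $D$, but not on $r$ or $\bt$.
Inequalities are asserted for large $n$. How large, and the terms $O(\cdot)$ and
$o(\cdot)$, may depend on $\bt$, but not on the vertex labels. For instance,
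$\sum_{h\in\cA\cup\cB}\e^{-\alpha_ns_h}\le C$.

\begin{Definition}[Chains and routes]\rm
A \emph{chain} $\pi$ of length $|\pi|=k\ge1$ from $h_1$ to $h_k'$ is a sequence
$h_1,h_1',\dots,h_k,h_k'$ of distinct elements of $\cH$ such that, for $1\le i<k$, the
half-edges $h_i'$ and $h_{i+1}$ belong to the same free vertex $v_i$, and
$v_1,\dots,v_{k-1}$ are distinct. It is \emph{open} if $h_i$ is paired to $h_i'$ for
every $i$. Its weight $X(\pi)$ is then the sum of the weights of these $k$ edges.

A \emph{route} is a chain of length at most $k_n$ from some $a\in\cA$ to some $b\in\cB$.
The \emph{cost} of an open route is $w(\pi)=s_a+X(\pi)+s_b-T_n$.
\end{Definition}

Since $G$ is continuous, open routes a.s.\ have distinct costs. We call the cheapest
one \emph{optimal}, and write $L$ for its cost and $H$ for its length. If no route is
open, then $L=H=\infty$. The law of $L$ has no atom in $\R$.

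\subsection{Main result: the limit law given the neighborhoods}\label{sec-technical}

Define
\begin{equation}\label{lambda-psi}
\lambda(y)=\frac{M_{\cA}M_{\cB}}{\alpha\nu\bar\nu\mu}\,\e^{\alpha y},\qquad
\psi(\delta)=\limsup_{n\to\infty}\expec[D_n^2\log(1+\delta D_n)].
\end{equation}
As $1+\delta d\le(1+\sqrt\delta)\max\{1,\sqrt\delta d\}$, it follows from \eqref{ui} that
$\psi(\delta)\to0$ as $\delta\downarrow0$.

\begin{Theorem}[Conditional limit law]\label{thm-cond}
Conditionally on the exploration, for every $z\in\R\cup\{\infty\}$,
\begin{equation}
\limsup_{n\to\infty}\Big|\prob\big(L_n\le T_n+x,\ H_n\le m_n(z)\big)
-\Phi(z)\big(1-\e^{-\lambda(x)}\big)\Big|\le C\psi(\delta).
\end{equation}
\end{Theorem}

\paragraph{Completion of the proof of Theorems \ref{thm-main} and \ref{thm-ident}.}
Here $\prob$ is the unconditional law. Let $M_r^{(1)},M_r^{(2)},\delta_r$ be the values
of $M_{\cA},M_{\cB},\delta$ for $\bT_r$, and let $\tW^{(1)},\tW^{(2)}$ be the limits of
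the two copies of $\BP$. Each terminal $h$ starts an independent population at time
$s_h$. By \eqref{A-def} and L\'evy's martingale convergence theorem,
\begin{equation}
AM_r^{(i)}=\expec[\tW^{(i)}\mid\bT_r]\longrightarrow\tW^{(i)}
\quad\text{a.s.\ as }r\to\infty .
\end{equation}
Also, $\expec[M_r^{(i)}]=\mu$ and
$\expec[\delta_r^2]\le\expec[\sum_h\e^{-2\alpha s_h}]=2\mu\eta^r\to0$.

We average Theorem \ref{thm-cond} over $\bt$, using \eqref{local} and Fatou's lemma. This
gives
\begin{multline*}
\limsup_{n\to\infty}\Big|\prob\big(L_n\le T_n+x,\ H_n\le m_n(z)\big)
-\Phi(z)\,\expec\Big[1-\exp\Big(-\frac{M_r^{(1)}M_r^{(2)}}{\alpha\nu\bar\nu\mu}
\e^{\alpha x}\Big)\Big]\Big|\\
\le\frac{2\mu}{R}+\expec[1\wedge C\psi(\delta_r)].
\end{multline*}
Let $r\to\infty$ and then $R\to\infty$. Since $A^2\alpha\nu\bar\nu\mu=\e^c$, we obtain
\begin{align}
\lim_{n\to\infty}\prob\big(L_n\le T_n+x,\ H_n\le m_n(z)\big)
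&=\Phi(z)\,\expec\big[1-\exp(-\tW^{(1)}\tW^{(2)}\e^{\alpha x-c})\big]\nonumber\\
&=\zeta^2\,\Phi(z)\,\prob(Q\le x).\label{uncond}
\end{align}

It remains to show that $\prob(L_n<\infty)\to\zeta^2$. The lower bound follows from
\eqref{uncond} with $z=\infty$ and $x\to\infty$. For the upper bound, the roots of two
disjoint explored trees can only be connected if both trees have a terminal. The
probability of this for $\bT_r$ decreases to $\zeta^2$ as $r\to\infty$, and we apply
\eqref{local}. Dividing \eqref{uncond} by $\prob(L_n<\infty)$ proves the joint
convergence. The law of $Q$ is continuous because that of $\Lambda$ is. \qed

\subsection{Overview of the proof of Theorem \ref{thm-cond}}

Theorem \ref{thm-cond} follows from two propositions. Let $\lambda_{n,z}(y)$ be the
expected number of open routes $\pi$ with $w(\pi)\le y$ and $|\pi|+2r\le m_n(z)$.

\begin{Proposition}[First moments]\label{prop-count}
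{\rm (a)} For all $y\in\R$ and $z\in\R\cup\{\infty\}$, we have
$\lambda_{n,z}(y)\to\Phi(z)\lambda(y)$.\\
{\rm (b)} Whp, either $L_n-T_n$ and $L$ both exceed $x$, or $(L_n,H_n)=(T_n+L,\,H+2r)$.
\end{Proposition}

The second proposition is the precise form of \eqref{idea}.

\begin{Proposition}[Integral equation]\label{prop-plant}
For every $z\in\R\cup\{\infty\}$,
\begin{equation}
\limsup_{n\to\infty}\ \sup_{y\le x}\Big|\prob\big(L\le y,\ H+2r\le m_n(z)\big)
-\int_{-\infty}^y\prob(L\ge u)\,\lambda_{n,z}(du)\Big|\le C\psi(\delta).
\end{equation}
\end{Proposition}

They are proved in Sections \ref{sec-count} and \ref{sec-plant}, respectively.

\paragraph{Completion of the proof of Theorem \ref{thm-cond}.}
The convergence in Proposition \ref{prop-count}(a) is uniform on $(-\infty,x]$, because
the functions are non-negative and non-decreasing, and the limit is continuous and
vanishes at $-\infty$. The integral in Proposition \ref{prop-plant} equals
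$\expec[\lambda_{n,z}(L\wedge y)]$, so we may replace $\lambda_{n,z}$ by $\Phi(z)\lambda$.
With $f_n(u)=\prob(L\ge u)$, this yields
\begin{equation}\label{inteq}
\Big|\prob\big(L\le y,\ H+2r\le m_n(z)\big)-\Phi(z)\int_{-\infty}^yf_n\,d\lambda\Big|
\le\varepsilon_n\qquad(y\le x),
\end{equation}
where $\varepsilon_n=C\psi(\delta)+o(1)$. For $z=\infty$, the probability in
\eqref{inteq} is $1-f_n(y)$. Since
$1-\e^{-\lambda(y)}=\int_{-\infty}^y\e^{-\lambda}\,d\lambda$, we find
\[
|f_n(y)-\e^{-\lambda(y)}|\le\varepsilon_n+\int_{-\infty}^y|f_n-\e^{-\lambda}|\,d\lambda
\qquad(y\le x).
\]
By Gronwall's inequality, $|f_n-\e^{-\lambda}|\le\varepsilon_n\e^{\lambda(x)}$ on
$(-\infty,x]$. Insert this into \eqref{inteq} with $y=x$ and general $z$, note that
$\lambda(x)\le C$, and apply Proposition \ref{prop-count}(b). \qed

\section{Counting chains: Proof of Proposition \ref{prop-count}}\label{sec-count}

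\subsection{Renewal estimates}

Let $(S_k)_{k\ge0}$ be a random walk with $S_0=0$ and step distribution $\bar G_n$. By the
definition of $\bar G_n$, the convolution powers of $G$ satisfy
\begin{equation}\label{tilt}
\nu_n^k\,G^{*k}(du)=\e^{\alpha_nu}\,\prob(S_k\in du).
\end{equation}

\begin{Lemma}[Renewal estimates, uniform in $n$]\label{lem-renewal}
{\rm (a)} For all $u\in\R$ and $\theta>0$,
\begin{equation}\label{ren-bounds}
\sum_{k\ge1}\nu_n^kG^{*k}(u)\le C\e^{\alpha_nu},\qquad
\sum_{k\ge0}\expec\big[1\wedge\theta\e^{-\alpha_nS_k}\big]\le C\log(1+\theta).
\end{equation}
{\rm (b)} Let $y\in\R$, $z\in\R\cup\{\infty\}$ and $m=k_n\wedge(m_n(z)-2r)$. Then
\begin{equation}
\frac1n\sum_{k=1}^m\nu_n^kG^{*k}(T_n+y)\longrightarrow
\Phi(z)\frac{\e^{\alpha y}}{\alpha\bar\nu}.
\end{equation}
\end{Lemma}

\begin{proof}
(a) Restarting the walk at its first visit to $[u,u+1]$ gives
\begin{equation}\label{unit}
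\sum_{k\ge0}\prob(S_k\in[u,u+1])\le\sum_{k\ge0}\prob(S_k\le1)
\le\e^{\alpha_n}\sum_{k\ge0}\eta_n^k\le C .
\end{equation}
Split the line into unit intervals. By \eqref{tilt} and \eqref{unit}, the two sums in
\eqref{ren-bounds} are at most $C\sum_{j\ge0}\e^{\alpha_n(u-j)}$ and
$C\sum_{j\ge0}(1\wedge\theta\e^{-\alpha_nj})$, which gives the claim.

(b) For every fixed $u$,
\begin{equation}\label{clt}
\prob(S_{m+1}>T_n+u)\to\Phi(z).
\end{equation}
For finite $z$, this is Lyapunov's central limit theorem: we have
$\gamma_n\bar\nu_n\log n=T_n$ and $\beta/\gamma=\bar\sigma^2/\bar\nu^2$, so that
$(m\bar\nu_n-T_n)/(\bar\sigma_n\sqrt m)\to z$. For $z=\infty$, it follows from
Chebyshev's inequality, as $\kappa>\gamma$.

Consider the measures $\xi_n=\sum_{k=1}^m\prob(S_k-T_n\in\cdot\,)$. By \eqref{unit}, it
suffices to work along a subsequence on which they converge vaguely to some $\xi$. For a
continuous $\varphi$ with compact support, put $J_n(u)=\int\varphi(u+v)\xi_n(dv)$. These
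functions are uniformly bounded, and converge pointwise to the bounded continuous
function $J(u)=\int\varphi(u+v)\xi(dv)$. By telescoping and \eqref{clt},
\[
J_n(u)-\int J_n(u+v)\bar G_n(dv)
=\expec[\varphi(u+S_1-T_n)]-\expec[\varphi(u+S_{m+1}-T_n)]\to0 .
\]
Hence $J(u)=\int J(u+v)\bar G(dv)$ for all $u$. The Choquet--Deny lemma
\cite{CD}, \cite[Chapter XI]{Fel} states that all bounded continuous solutions of this
equation are constant, provided that the probability measure $\bar G$ is not concentrated
on a lattice. This is so because $\bar G$ has no atoms. Thus $\xi$ is translation
invariant, that is, $\xi(dv)=p\,dv$ for some $p\ge0$.

It follows that $\int g_n\,d\xi_n\to p\int g(v)\,dv$ whenever $g_n\to g$ locally uniformly,
$g$ has at most one discontinuity, and $|g_n(v)|=O(\e^{-\alpha|v|/2})$; the tails are
controlled by \eqref{unit}. First take $g_n(v)=(1-\bar G_n(-v))\indic{v\le0}$. Then
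$\int g(v)\,dv=\bar\nu$, while
\[
\int g_n\,d\xi_n=\sum_{k=1}^m\prob(S_k\le T_n<S_{k+1})
=\prob(S_1\le T_n<S_{m+1})\to\Phi(z).
\]
So $p=\Phi(z)/\bar\nu$. Now take $g_n(v)=\e^{\alpha_nv}\indic{v\le y}$, and use
\eqref{tilt} and $\e^{\alpha_nT_n}=n$.
\end{proof}

\subsection{Expected numbers of chains and routes}

A chain of length $k\le k_n$ is open with probability
\begin{equation}\label{qk}
q_k=\prod_{i=1}^k\frac1{|\cH|-2i+1}=(1+o(1))\,\ell_n^{-k},
\end{equation}
uniformly in $k$. Since $\sum_vd_v(d_v-1)=\nu_n\ell_n$, there are at most
$(\nu_n\ell_n)^{k-1}$ chains of length $k$ between two given half-edges $h,h'$. Therefore
\eqref{ren-bounds} gives, for all $u\in\R$,
\begin{equation}\label{basic}
\expec\big[\#\{\text{open chains from $h$ to $h'$ of length $\le k_n$ and weight $\le u$}\}\big]
\le\frac Cn\,\e^{\alpha_nu}.
\end{equation}
The asymptotics in \eqref{qk}, and hence \eqref{basic}, also hold for a uniform pairing
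of $\cH$ with at most $2k_n$ half-edges removed.

\paragraph{Proof of Proposition \ref{prop-count}(a).}
Let $V_0,V_1,\dots$ be i.i.d.\ vertices with
\begin{equation}\label{V-def}
\prob(V_i=v)=\frac{d_v(d_v-1)}{\nu_n\ell_n}.
\end{equation}
The number of routes of length $k$ from $a$ to $b$ is $(\nu_n\ell_n)^{k-1}$ times the
probability that $V_1,\dots,V_{k-1}$ are distinct and free. By Condition \ref{cond}(c),
\[
\prob(d_{V_1}>n^{1/4})\le\frac{C}{\log n}\,\expec[D_n^2\log_+(D_n/n^{1/8})]=o(1/\log n),
\]
and each vertex of degree at most $n^{1/4}$ is drawn with probability $O(n^{-1/2})$. So
$V_1,\dots,V_{k_n}$ are distinct and free with probability at least
$1-o(k_n/\log n)-O(k_n^2n^{-1/2})=1-o(1)$. With $m$ as in Lemma \ref{lem-renewal}(b), we
conclude from \eqref{qk} and that lemma that
\[
\lambda_{n,z}(y)=\frac{1+o(1)}{\nu_n\ell_n}\sum_{a\in\cA,\,b\in\cB}\ \sum_{k=1}^m
\nu_n^kG^{*k}(T_n+y-s_a-s_b)\longrightarrow\Phi(z)\lambda(y).\tag*{\qed}
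\]

\paragraph{Proof of Proposition \ref{prop-count}(b).}
Sum over the $O(1)$ terminals and the at most $\ell_n$ possible last half-edges. The
expected number of open chains that start at a terminal, have length exactly $k_n$ and
have weight at most $T_n+x$ is then at most
\[
O(1)\,\nu_n^{k_n}G^{*k_n}(T_n+x)\le O(1)\,\e^{2\alpha_n(T_n+x)}\eta_n^{k_n}
=O(n^2\eta_n^{k_n})=o(1),
\]
by \eqref{tilt} and the choice of $\kappa$. So whp there is no such chain. Let $s$ be the
total weight of the two trees. By \eqref{basic}, whp also no open chain of length at most
$k_n$ and weight at most $s$ joins two terminals. Assume that both events occur.

Every open route $\pi$ extends through the trees to a path from $U_1$ to $U_2$ with weight
$T_n+w(\pi)$ and $|\pi|+2r$ edges. So $L_n\le T_n+L$. Suppose that $L_n\le T_n+x$. The
lightest path consists of stretches inside the trees and open chains between terminals.
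Each of these chains has length at most $k_n$, and hence weight larger than $s$. The path
therefore never returns to a tree that it has left, since staying inside would be lighter.
So it contains exactly one such chain, which is a route, and the claim follows. \qed

\section{Planting a route: Proof of Proposition \ref{prop-plant}}\label{sec-plant}

\subsection{The probability that a given route is optimal}

Fix a route $\pi$ of length $k$ from $a$ to $b$, through the free vertices
$v_1,\dots,v_{k-1}$. Fix weights $X_1,\dots,X_k$ for its edges, and let $w=w(\pi)$ be the
resulting cost. Write $\prob_\pi$ for the law given that $\pi$ is open with these weights.
The following two sums measure how easy it is to branch off from $\pi$ near its two ends:
\begin{equation}
\begin{aligned}
Y&=\e^{-\alpha_ns_a}+\sum_{i=1}^{k-1}d_{v_i}\e^{-\alpha_n(s_a+X_1+\dots+X_i)},\\
Y'&=\e^{-\alpha_ns_b}+\sum_{i=1}^{k-1}d_{v_i}\e^{-\alpha_n(s_b+X_{i+1}+\dots+X_k)}.
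\end{aligned}
\end{equation}

\begin{Lemma}[Effect of planting]\label{lem-plant}
Uniformly over all routes $\pi$ and all weights with $w\le x$,
\begin{equation}
\big|\prob_\pi(\pi\text{ is optimal})-\prob(L\ge w)\big|
\le C\big((1\wedge Y)+(1\wedge Y')\big)+o(1).
\end{equation}
\end{Lemma}

\begin{proof}
The left-hand side is at most $1$, so we may assume that $Y,Y'\le1$. Let $\omega$ be a
uniform pairing of $\cH$ with i.i.d.\ weights. Delete every edge of $\omega$ that contains
a half-edge of $\pi$. Pair the released half-edges outside $\pi$ uniformly among
themselves, with fresh weights. This gives a pairing $\omega'$ of $\cH\setminus\pi$ with
i.i.d.\ weights. It is uniform, because its law is invariant under all permutations of
$\cH\setminus\pi$. Hence $\omega'$ together with $\pi$ has law $\prob_\pi$.

Let $N$ and $N'$ be the numbers of open routes of cost less than $w$ in $\omega$ and in
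$\omega'$. Then $\prob(L\ge w)=\prob(N=0)$. We compare $N$ with $N'$, and then compare the
event $\{N'=0\}$ with the optimality of $\pi$.

\medskip\noindent{\bf Routes that avoid $\pi$.}
Let $N_0$ count the routes contributing to $N$ that use no half-edge of $\pi$. These remain
open in $\omega'$, so $N_0\le N\wedge N'$ and
\[
\prob(N\ne N')\le\expec[N-N_0]+\expec[N'-N_0].
\]
By \eqref{basic}, the routes from $a'\in\cA$ to $b'\in\cB$ contribute at most
$C\e^{-\alpha_n(s_{a'}+s_{b'})}$ to $\expec[N]$. Thus $\expec[N]\le C$, and the routes using
$a$ or $b$ contribute at most $C(Y+Y')$. Next, at most $2j\Delta_n(\nu_n\ell_n)^{j-2}$
routes of length $j$ from $a'$ to $b'$ use a given half-edge at a free vertex. This is a
fraction $O(k_n\Delta_n/n)$ of the count that led to \eqref{basic}. Summing over the other
half-edges of $\pi$, we get
\[
\expec[N-N_0]\le C(Y+Y')+O(k_n^2\Delta_n/n)=C(Y+Y')+o(1).
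\]
By \eqref{qk}, a route avoiding $\pi$ has the same probability of being open in $\omega$
and in $\omega'$, up to a uniform factor $1+o(1)$. So $\expec[N']=(1+o(1))\expec[N_0]$ and
$\expec[N'-N_0]=o(1)$. We conclude that
\begin{equation}\label{avoid}
|\prob(N'=0)-\prob(L\ge w)|\le C(Y+Y')+o(1).
\end{equation}

\medskip\noindent{\bf Routes that overlap $\pi$.}
Consider $\omega'$ together with $\pi$. If $N'>0$, then $\pi$ is not optimal. If $N'=0$
and $\pi$ is not optimal, then some cheaper open route $\rho$ shares an edge with $\pi$. We
bound the probability of the latter event.

Let $\cI$ be the set of all half-edges at $v_1,\dots,v_{k-1}$, and define
\[
\tau(h)=\begin{cases}
s_h&\text{if }h\in\cA,\\
s_a+X_1+\dots+X_i&\text{if $h$ belongs to }v_i,\\
T_n+w-s_h&\text{if }h\in\cB.
\end{cases}
\]
The weight of each edge of $\pi$ is the absolute difference of $\tau$ at its two ends.
Call an open chain of $\omega'$ from $h$ to $h'$ a \emph{shortcut} if it has length at most
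$k_n$ and weight less than $\tau(h')-\tau(h)$, and
\begin{equation}\label{pairs}
(h,h')\in(\cA\times\cI)\cup(\cI\times\cB)\cup(\cI\times\cI).
\end{equation}

We claim that $\rho$ contains a shortcut. Say that $\rho$ runs from $a'$ to $b'$. That it
is cheaper than $\pi$ means that $X(\rho)<\tau(b')-\tau(a')$. As $\rho\neq\pi$ shares an
edge with $\pi$, it visits some $v_i$. Cut $\rho$ at all its visits to
$v_1,\dots,v_{k-1}$. Each piece then has ends as in \eqref{pairs}, and is either a single
edge of $\pi$ or an open chain of $\omega'$. The increments of $\tau$ over the pieces add
up to $\tau(b')-\tau(a')$, so some piece weighs less than its increment. That piece is not
an edge of $\pi$, so it is a shortcut.

By the definitions of $Y$ and $Y'$,
\[
\sum_{h\in\cI}\e^{-\alpha_n\tau(h)}\le Y,\qquad
\frac1n\sum_{h\in\cI}\e^{\alpha_n\tau(h)}\le\e^{\alpha_nw}Y'\le CY' .
\]
The first sum taken over $\cA$, and the second expression taken over $\cB$, are at most
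$C$. Apply \eqref{basic} to $\omega'$ and sum over the pairs in \eqref{pairs}. The expected
number of shortcuts is at most
\[
\frac Cn\sum_{(h,h')}\e^{\alpha_n(\tau(h')-\tau(h))}\le C(Y'+Y+YY')\le C(Y+Y').
\]
Hence $|\prob_\pi(\pi\text{ is optimal})-\prob(N'=0)|\le C(Y+Y')$. Together with
\eqref{avoid}, this proves the lemma.
\end{proof}

\subsection{Averaging over the planted route}

We now let $X_1,X_2,\dots$ be i.i.d.\ with law $G$, and sum the error in Lemma
\ref{lem-plant} over all routes. The minimum with $1$ is essential here. Without it, a
third moment of the degrees would appear in place of $\psi$.

\begin{Lemma}[The total error]\label{lem-average}
With the sum taken over all routes,
\begin{equation}
\limsup_{n\to\infty}\sum_\pi q_{|\pi|}\,
\expec\big[\indic{w(\pi)\le x}\big((1\wedge Y)+(1\wedge Y')\big)\big]\le C\psi(\delta).
\end{equation}
\end{Lemma}

\begin{proof}
Reversing the routes exchanges $Y$ and $Y'$, so we only treat $Y$. Put
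$\Sigma_i=X_1+\dots+X_i$, and let $V_0,V_1,\dots$ be as in \eqref{V-def}, independent of
the weights. We use \eqref{qk} and $1\wedge\sum_iy_i\le\sum_i(1\wedge y_i)$ for $y_i\ge0$,
and drop the requirement that the vertices be distinct and free. As $d_{V_0}\ge1$, the
routes from $a$ to $b$ contribute at most
\[
\frac Cn\sum_{i\ge0}\sum_{k>i}\nu_n^{k}\,
\expec\Big[\big(1\wedge d_{V_i}\e^{-\alpha_n(s_a+\Sigma_i)}\big)
\indic{\Sigma_k\le T_n+x-s_a-s_b}\Big].
\]
For fixed $i$, condition on $V_i$ and $\Sigma_i$, and sum over $k$ by the first bound in
\eqref{ren-bounds}. This gives the upper bound
\begin{align*}
&C\e^{-\alpha_n(s_a+s_b)}\sum_{i\ge0}\nu_n^i\,
\expec\Big[\e^{-\alpha_n\Sigma_i}\big(1\wedge d_{V_i}\e^{-\alpha_n(s_a+\Sigma_i)}\big)\Big]\\
&\qquad=C\e^{-\alpha_n(s_a+s_b)}\sum_{i\ge0}
\expec\big[1\wedge d_{V_0}\e^{-\alpha_ns_a}\e^{-\alpha_nS_i}\big],
\end{align*}
where we used \eqref{tilt}, with the walk $S$ independent of $V_0$. For large $n$ we have
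$\e^{-\alpha_ns_a}\le2\delta$. By the second bound in \eqref{ren-bounds}, the last sum is
at most
\[
C\,\expec[\log(1+2\delta d_{V_0})]\le C\,\expec[D_n^2\log(1+\delta D_n)].
\]
Summing over $a\in\cA$ and $b\in\cB$ completes the proof.
\end{proof}

\paragraph{Completion of the proof of Proposition \ref{prop-plant}.}
Almost surely, at most one route is optimal. Therefore
\begin{equation}
\prob\big(L\le y,\ H+2r\le m_n(z)\big)
=\sum_{\pi\colon|\pi|+2r\le m_n(z)}q_{|\pi|}\,
\expec\big[\indic{w(\pi)\le y}\,\prob_\pi(\pi\text{ is optimal})\big],
\end{equation}
where the expectation is over the weights on $\pi$. Replacing
$\prob_\pi(\pi\text{ is optimal})$ by $f_n(w(\pi))$, where $f_n(u)=\prob(L\ge u)$ as before,
turns the right-hand side into $\int_{-\infty}^yf_n\,d\lambda_{n,z}$. By Lemmas
\ref{lem-plant} and \ref{lem-average}, the error is at most
$C\psi(\delta)+o(1)(1+\lambda_{n,\infty}(x))$, uniformly in $y\le x$. Finally,
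$\lambda_{n,\infty}(x)$ is bounded, by Proposition \ref{prop-count}(a). \qed

\begin{thebibliography}{99}

\bibitem{ABL} L.~Addario-Berry, N.~Broutin and G.~Lugosi. The longest minimum-weight path
in a complete graph. \emph{Combin. Probab. Comput.} 19 (2010), 1--19.

\bibitem{AP} H.~Amini and Y.~Peres. Shortest-weight paths in random regular graphs.
\emph{SIAM J. Discrete Math.} 28 (2014), 656--672.

\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{BHJ} A.~D. Barbour, L.~Holst and S.~Janson. \emph{Poisson Approximation}. Oxford
University Press, 1992.

\bibitem{BHH10} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. First passage
percolation on random graphs with finite mean degrees. \emph{Ann. Appl. Probab.} 20 (2010),
1907--1965.

\bibitem{BHH} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. Universality for first
passage percolation on sparse random graphs. \emph{Ann. Probab.} 45 (2017), 2568--2630.
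First version: arXiv:1210.6839 (2012).

\bibitem{CD} G.~Choquet and J.~Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$.
\emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem{DSS} F.~Daly, M.~Schulte and S.~Shneer. First passage percolation on
Erd\H{o}s--R\'enyi graphs with general weights. arXiv:2308.12149 (2023).

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications},
Vol.~II, second edition. Wiley, 1971.

\bibitem{JN} P.~Jagers and O.~Nerman. The growth and composition of branching populations.
\emph{Adv. in Appl. Probab.} 16 (1984), 221--259.

\bibitem{Jan} S.~Janson. Susceptibility of random graphs with given vertex degrees.
\emph{J. Comb.} 1 (2010), 357--387.

\bibitem{KSS} N.~Kistler, A.~Schertzer and M.~A. Schmidt. Oriented first passage percolation
in the mean field limit, 2. The extremal process. \emph{Ann. Appl. Probab.} 30 (2020),
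788--811.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres. Conceptual proofs of $L\log L$ criteria for
mean behavior of branching processes. \emph{Ann. Probab.} 23 (1995), 1125--1138.

\bibitem{MM} H.~Ma and P.~Maillard. Minimum-weight path in a sparse Erd\H{o}s--R\'enyi graph
with signed weights. arXiv:2511.22454 (2025).

\bibitem{Ner} O.~Nerman. On the convergence of supercritical general (C-M-J) branching
processes. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 365--395.

\end{thebibliography}

\end{document}
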